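\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Hb}{\mathcal H_b}
\newcommand{\Ia}{\mathcal I_\alpha}
\newcommand{\Zn}{\overline Z_n(\sqrt n\,A)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the large-deviation principle for the empirical distribution of a regular branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\overline Z_n$ be the empirical distribution of generation $n$ in a branching random walk on the $b$-ary tree, with symmetric steps such that $\log\Pp(X>x)\sim-\lambda x^\alpha$. Zhang and Zhu [arXiv:2609.08714] showed that, when $A$ is a finite union of intervals, $\Zn$ obeys a full large-deviation principle with speed $n^{\alpha/2}$ and a good rate function. We give a short elementary proof of their theorem, which is the same for all $\alpha>0$. We keep only the displacements of size greater than $n^{1/4}$ in the first $(\log n)^2$ generations. The upper bound then comes from one application of Markov's inequality, and the lower bound from prescribing finitely many displacements. The argument also covers unequal left and right tails.
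\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}
Fix an integer $b\geq2$ and a real random variable $X$. A regular branching random walk starts from one particle at the origin. Each particle has $b$ children, and each child is displaced from its parent by an independent copy of $X$.

Formally, let $\T:=\bigcup_{k\geq1}\{1,\ldots,b\}^k$ be the $b$-ary tree with its root removed. We write $|v|$ for the generation of $v$, and $v\preceq u$ when $v$ is $u$ or an ancestor of $u$ in $\T$. Given independent copies $(X_v)_{v\in\T}$ of $X$, the positions and the empirical distributions are
\[
 S_u:=\sum_{v\preceq u}X_v,\qquad
 \overline Z_n:=b^{-n}\sum_{|u|=n}\delta_{S_u},\qquad n\geq1.
\]
If $X$ is centered with unit variance and $A$ is an interval, then $\Zn\to\nu(A)$ almost surely, where $\nu$ is the standard normal law; see Biggins~\cite{Biggins}.

Large deviations from this limit were first studied by Louidor and Perkins~\cite{LP}, for simple random walk steps, and then by Louidor and Tsairi~\cite{LT}, for bounded steps. Chen and He~\cite{CH19} considered unbounded steps, and Zhang~\cite{Zhang} considered heavy tails. For a regular tree and Weibull steps of index $\alpha$, \cite[Theorem~1.3]{CH19} identifies the speed $n^{\alpha/2}$, with different constants in the upper and lower bounds.

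Zhang and Zhu~\cite{ZZ} recently closed this gap by proving a full large-deviation principle (LDP). They first prove an LDP for the rescaled displacements in a fixed number of generations. They lift it to a weighted $\ell^1$-space by exponentially good approximation, with separate estimates for $\alpha\leq1$ and $\alpha>1$. They then transfer it to $\Zn$ by contraction and exponential equivalence.

The purpose of this note is to prove the same theorem directly. There are two simplifications.
\begin{enumerate}
\item We delete the small displacements. This hardly moves any particle on the scale $\sqrt n$, and the energy of the remaining displacements has bounded exponential moments up to the sharp exponent (Lemma~\ref{lem:moment}). This estimate replaces the LDP in the sequence space and the approximations that lead to it.
\item No general theorem of large-deviation theory is used, and no step distinguishes between values of $\alpha$. The only results quoted are Hoeffding's inequality and the central limit theorem in its uniform form.
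\end{enumerate}

Several ingredients come from earlier work. The rate function and the statements in Subsection~\ref{sub:reg} are due to \cite{ZZ}; we include short proofs. Conditioning on an intermediate generation, followed by concentration and a uniform central limit theorem, goes back to \cite{LP} and is also used in \cite{CH19,ZZ}. Separating large from small variables is a classical device for Weibull tails~\cite{Nagaev}. Our use of it is close in spirit to that of Bordenave and Caputo~\cite{BC}, who reduce a Wigner matrix to the sparse matrix of its large entries. Costs given by sums of $\alpha$-th powers also appear in Augeri~\cite{Augeri} and, for the maximum of a branching random walk, in Chen and He~\cite{CH20}.

\subsection{Main results}
We work under the hypotheses of \cite{ZZ}.
\begin{assumption}\label{ass}
The step size $X$ and the set $A$ satisfy the following.\\
1. $X$ is symmetric and $\E[X^2]=1$.\\
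2. For some $\alpha,\lambda>0$,
\begin{equation}\label{eq:tail}
 \log\Pp(X>x)=-(\lambda+o(1))x^\alpha\qquad\text{as }x\to\infty.
\end{equation}
3. $A$ is a union of $r_A<\infty$ disjoint intervals, which may be unbounded and may contain any of their finite endpoints.
\end{assumption}

A \emph{field} is a family $h=(h_v)_{v\in\T}$ of real numbers. Its norm and its \emph{energy} are
\[
 \|h\|_b:=\sum_{v\in\T}b^{-|v|}|h_v|,\qquad
 \Ia(h):=\lambda\sum_{v\in\T}|h_v|^\alpha,
\]
and $\Hb:=\{h:\|h\|_b<\infty\}$. Let $\mathbf m_b$ be the uniform product measure on the set of rays $\xi\in\{1,\ldots,b\}^{\mathbb N}$, and let $\xi|k$ be the vertex of $\xi$ in generation $k$. The rays through $v$ have measure $b^{-|v|}$, so
\begin{equation}\label{eq:tonelli}
 \int\sum_{k\geq1}|h_{\xi|k}|\,\mathbf m_b(\mathrm d\xi)=\|h\|_b.
\end{equation}
With $g_A(x):=\nu(A-x)$, we may therefore define, for $h\in\Hb$,
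\[
 \Psi_A(h):=\int g_A\Big(\sum_{k\geq1}h_{\xi|k}\Big)\,\mathbf m_b(\mathrm d\xi).
\]
The rate function is
\begin{equation}\label{eq:Q}
 Q_A(q):=\inf\{\Ia(h):h\in\Hb,\ \Psi_A(h)=q\},\qquad q\in[0,1],
\end{equation}
with $\inf\emptyset=\infty$. The next two statements are Theorems~1.1 and~1.2 of \cite{ZZ}. Interiors and closures are taken in $[0,1]$.

\begin{theorem}\label{thm:LDP}
The function $Q_A$ is a good rate function, that is, its sublevel sets are compact. The infimum in \eqref{eq:Q} is attained if it is finite. For each Borel set $\Gamma\subset[0,1]$,
\begin{align}
 \liminf_{n\to\infty}n^{-\alpha/2}\log\Pp\big(\Zn\in\Gamma\big)
 &\geq-\inf_{q\in\Gamma^\circ}Q_A(q),\label{eq:lower}\\
 \limsup_{n\to\infty}n^{-\alpha/2}\log\Pp\big(\Zn\in\Gamma\big)
 &\leq-\inf_{q\in\overline\Gamma}Q_A(q).\label{eq:upper}
\end{align}
\end{theorem}

\begin{theorem}\label{thm:one-sided}
Let $\nu(A)<p<\sup_xg_A(x)$. Then $Q_A(p+):=\lim_{q\downarrow p}Q_A(q)$ exists, and every limit point of
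\[
 n^{-\alpha/2}\log\Pp\big(\Zn\geq p\big)
\]
lies in $[-Q_A(p+),-Q_A(p)]$. In particular, this sequence converges to $-Q_A(p)$ if $Q_A$ is right-continuous at $p$.
\end{theorem}

Section~\ref{sec:prelim} contains the deterministic part of the argument and the two quoted results. Both theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:discussion} explains the role of the threshold and removes the symmetry assumption.

\section{Preliminaries}\label{sec:prelim}

\subsection{The regularity of \texorpdfstring{$\Psi_A$ and $Q_A$}{Psi and Q}}\label{sub:reg}
For an interval $J$, the derivative of $x\mapsto\nu(J-x)$ is a difference of two numbers in $[0,(2\pi)^{-1/2}]$. Hence $g_A$ is $r_A$-Lipschitz, and \eqref{eq:tonelli} gives
\begin{equation}\label{eq:lip}
 |\Psi_A(h)-\Psi_A(h')|\leq r_A\|h-h'\|_b,\qquad h,h'\in\Hb.
\end{equation}

\begin{proposition}\label{prop:good}
For $0\leq L<\infty$, the set $K_L:=\{h:\Ia(h)\leq L\}$ is a compact subset of $\Hb$. Consequently, the infimum in \eqref{eq:Q} is attained if it is finite, and $\{Q_A\leq L\}=\Psi_A(K_L)$ is compact.
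\end{proposition}

\begin{proof}
Put $R:=(L/\lambda)^{1/\alpha}$. If $h\in K_L$, then $|h_v|\leq R$ for all $v$, and so $\sum_v|h_v|^{\alpha+1}\leq R^{\alpha+1}$. By Jensen's inequality,
\begin{equation}\label{eq:dom}
 b^{-k}\sum_{|v|=k}|h_v|
 \leq\Big(b^{-k}\sum_{|v|=k}|h_v|^{\alpha+1}\Big)^{1/(\alpha+1)}
 \leq R\,b^{-k/(\alpha+1)}.
\end{equation}
This bound is summable in $k$, so $K_L\subset\Hb$. By a diagonal argument, any sequence in $K_L$ has a subsequence that converges at every vertex. The limit is in $K_L$ by Fatou's lemma. By \eqref{eq:dom} and dominated convergence in $k$, the subsequence also converges in $\|\cdot\|_b$. Thus $K_L$ is compact.

If $Q_A(q)<\infty$, then the sets $K_{Q_A(q)+1/j}\cap\Psi_A^{-1}(\{q\})$, $j\geq1$, are nonempty and nested, and they are compact by \eqref{eq:lip}. Any point of their intersection is a minimizer. It follows that $\{Q_A\leq L\}=\Psi_A(K_L)$, a continuous image of a compact set.
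\end{proof}

\subsection{Standard tools}
\begin{lemma}[Hoeffding \cite{Hoeffding}]\label{lem:hoeffding}
If $U_1,\ldots,U_N$ are independent random variables with values in $[0,1]$, then for $t>0$,
\[
 \Pp\Big(\Big|\frac1N\sum_{i=1}^N(U_i-\E[U_i])\Big|\geq t\Big)\leq2e^{-2Nt^2}.
\]
\end{lemma}

\begin{lemma}[P\'olya \cite{Polya}]\label{lem:polya}
If real random variables $W_n$ converge in law to $\nu$, then their distribution functions converge uniformly. Equivalently, $\Pp(W_n\in J)\to\nu(J)$ uniformly over all intervals $J$.
\end{lemma}

\section{Proofs of the main theorems}\label{sec:proofs}
We introduce a random field $Y_n$ that records only the large, early displacements. Lemma~\ref{lem:approx} shows that $\Zn$ is close to $\Psi_A(Y_n)$, and Lemma~\ref{lem:moment} controls the energy of $Y_n$. Both bounds in Theorem~\ref{thm:LDP} follow from these two facts.

\subsection{The field of large displacements}
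For $n\geq3$, set
\[
 k_n:=\lfloor(\log n)^2\rfloor,\qquad
 Y_n(v):=\frac{X_v}{\sqrt n}\,\mathbf 1_{\{|v|\leq k_n,\ |X_v|>n^{1/4}\}},\qquad v\in\T.
\]
Then $1\leq k_n<n$, and for every $c>0$,
\begin{equation}\label{eq:scales}
 k_nn^{-1/4}\to0,\qquad
 b^{k_n}n^{-\alpha/2}\to\infty,\qquad
 b^{k_n}e^{-cn^{\alpha/4}}\to0.
\end{equation}
The field $Y_n$ has finite support and is measurable with respect to $\mathcal F_{k_n}:=\sigma(X_v:|v|\leq k_n)$.

\begin{lemma}\label{lem:approx}
For each $\delta>0$ and all sufficiently large $n$,
\[
 \Pp\Big(\big|\Zn-\Psi_A(Y_n)\big|>\delta\ \Big|\ \mathcal F_{k_n}\Big)
 \leq2e^{-\delta^2b^{k_n}/2}\qquad\text{a.s.}
\]
\end{lemma}

\begin{proof}
Write $k=k_n$. Let $W_n$ be the sum of $n-k$ independent copies of $X$, divided by $\sqrt n$, and put $g_n(x):=\Pp(W_n\in A-x)$. Since $k/n\to0$, the central limit theorem and Lemma~\ref{lem:polya} give $\|g_n-g_A\|_\infty\to0$.

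For $|u|=k$, let $U_u$ be the proportion of the generation-$n$ descendants of $u$ that lie in $\sqrt n\,A$, and let $y_u:=\sum_{v\preceq u}Y_n(v)$. Then
\[
 \Zn=b^{-k}\sum_{|u|=k}U_u,\qquad
 \Psi_A(Y_n)=b^{-k}\sum_{|u|=k}g_A(y_u).
\]
Given $\mathcal F_k$, the $U_u$ are independent, take values in $[0,1]$, and have means $g_n(S_u/\sqrt n)$. The path to $u$ has $k$ steps, and each deleted step has size at most $n^{1/4}$. Hence $|S_u/\sqrt n-y_u|\leq kn^{-1/4}$, and
\[
 \Big|\E\big[\Zn\,\big|\,\mathcal F_k\big]-\Psi_A(Y_n)\Big|
 \leq\|g_n-g_A\|_\infty+r_Akn^{-1/4}.
\]
The right side is deterministic and is at most $\delta/2$ for large $n$. Now apply Lemma~\ref{lem:hoeffding}, conditionally on $\mathcal F_k$, with $N=b^k$ and $t=\delta/2$.
\end{proof}

\begin{lemma}\label{lem:moment}
For each $\theta\in(0,1)$, as $n\to\infty$,
\[
 \E\big[e^{\theta n^{\alpha/2}\Ia(Y_n)}\big]\to1
 \qquad\text{and}\qquad
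 \Pp(Y_n=0)\to1.
\]
\end{lemma}

\begin{proof}
Fix $\theta'\in(\theta,1)$. By \eqref{eq:tail} and symmetry, $C:=\E[e^{\theta'\lambda|X|^\alpha}]$ is finite. Therefore
\[
 \varepsilon_n:=\E\big[e^{\theta\lambda|X|^\alpha};\,|X|>n^{1/4}\big]
 \leq Ce^{-(\theta'-\theta)\lambda n^{\alpha/4}}.
\]
The number of vertices with $|v|\leq k_n$ is $N_n\leq2b^{k_n}$, so $N_n\varepsilon_n\to0$ by \eqref{eq:scales}. Since
\[
 n^{\alpha/2}\Ia(Y_n)=\lambda\sum_{|v|\leq k_n}|X_v|^\alpha\,\mathbf 1_{\{|X_v|>n^{1/4}\}}
\]
is a sum of independent terms,
\[
 1\leq\E\big[e^{\theta n^{\alpha/2}\Ia(Y_n)}\big]\leq(1+\varepsilon_n)^{N_n}\to1.
\]
Also, $\Pp(Y_n\neq0)\leq N_n\Pp(|X|>n^{1/4})\leq N_n\varepsilon_n\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:LDP}}
Goodness and attainment were shown in Proposition~\ref{prop:good}, so only the two bounds remain.

\begin{proof}[Proof of the upper bound \eqref{eq:upper}]
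We may assume that $\Gamma\neq\emptyset$ and $\inf_{\overline\Gamma}Q_A>0$. Take $0<L<\inf_{\overline\Gamma}Q_A$ and $\theta\in(0,1)$. The compact sets $\overline\Gamma$ and $\Psi_A(K_L)$ are disjoint, so their distance exceeds some $\delta>0$. Thus, if $\Zn\in\Gamma$, then either $\Ia(Y_n)>L$ or $|\Zn-\Psi_A(Y_n)|>\delta$. Markov's inequality and Lemmas~\ref{lem:moment} and~\ref{lem:approx} give
\[
 \Pp\big(\Zn\in\Gamma\big)
 \leq(1+o(1))\,e^{-\theta Ln^{\alpha/2}}+2e^{-\delta^2b^{k_n}/2}.
\]
By \eqref{eq:scales}, the second term is negligible compared with the first. Hence the left side of \eqref{eq:upper} is at most $-\theta L$. Let $\theta\uparrow1$ and $L\uparrow\inf_{\overline\Gamma}Q_A$.
\end{proof}

\begin{proof}[Proof of the lower bound \eqref{eq:lower}]
Let $h\in\Hb$ satisfy $q:=\Psi_A(h)\in\Gamma^\circ$. By \eqref{eq:Q}, it is enough to show that the left side of \eqref{eq:lower} is at least $-\Ia(h)$. Choose $\delta>0$ with $[q-2\delta,q+2\delta]\cap[0,1]\subset\Gamma$. Then choose $\varepsilon>0$ and a finite, possibly empty, set $V\subset\{v:h_v\neq0\}$ such that
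\[
 r_A\Big(\varepsilon\|h\|_b+\sum_{v\notin V}b^{-|v|}|h_v|\Big)\leq\delta.
\]
Consider the event
\[
 E_n:=\Big\{1<\frac{X_v}{\sqrt n\,h_v}\leq1+\varepsilon\ \text{ for all }v\in V\Big\}
 \cap\big\{Y_n(v)=0\ \text{ for all }v\notin V\big\}.
\]
For large $n$, every $v\in V$ has $|v|\leq k_n$ and $\sqrt n\,|h_v|\geq n^{1/4}$. Then $E_n\in\mathcal F_{k_n}$, and on $E_n$ we have $|Y_n(v)-h_v|\leq\varepsilon|h_v|$ for all $v\in V$. By \eqref{eq:lip}, $|\Psi_A(Y_n)-q|\leq\delta$ on $E_n$. Lemma~\ref{lem:approx} now shows that, for large $n$,
\[
 \Pp\big(\Zn\in\Gamma\big)\geq\tfrac12\,\Pp(E_n).
\]
The two events that define $E_n$ depend on disjoint sets of displacements, and the second contains $\{Y_n=0\}$. By independence and symmetry,
\[
 \Pp(E_n)\geq\Pp(Y_n=0)\prod_{v\in V}
 \Pp\big(\sqrt n\,|h_v|<X\leq(1+\varepsilon)\sqrt n\,|h_v|\big).
\]
The first factor tends to $1$ by Lemma~\ref{lem:moment}. By \eqref{eq:tail}, $\Pp(X>(1+\varepsilon)x)=o(\Pp(X>x))$ as $x\to\infty$, so the factor indexed by $v$ equals $\exp\{-(\lambda|h_v|^\alpha+o(1))n^{\alpha/2}\}$. Since $V$ is finite,
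\[
 \liminf_{n\to\infty}n^{-\alpha/2}\log\Pp\big(\Zn\in\Gamma\big)
 \geq-\lambda\sum_{v\in V}|h_v|^\alpha\geq-\Ia(h).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one-sided}}
\begin{proof}
We use the scaling argument of \cite[Section~3.3]{ZZ}. Suppose that $\nu(A)\leq q\leq q'$ and $\Psi_A(h)=q'$. The map $t\mapsto\Psi_A(th)$ is continuous, and equals $\nu(A)$ at $0$ and $q'$ at $1$. It therefore equals $q$ at some $t\in[0,1]$, which gives $Q_A(q)\leq\Ia(th)\leq\Ia(h)$. Hence $Q_A$ is nondecreasing on $[\nu(A),1]$. Its infima over $[p,1]$ and $(p,1]$ are thus $Q_A(p)$ and $Q_A(p+)$, and Theorem~\ref{thm:LDP} with $\Gamma=[p,1]$ gives the result.
\end{proof}

\section{Discussion}\label{sec:discussion}
The threshold in $Y_n$ reconciles two requirements. For the error in Lemma~\ref{lem:approx} to be negligible, we need $b^{k_n}\gg n^{\alpha/2}$. If all displacements up to generation $k_n$ were kept, the energy of the rescaled field would typically be of order $b^{k_n}n^{-\alpha/2}$, which diverges, and Markov's inequality would give nothing. This energy comes from the many small displacements. A single path contains at most $k_n$ of them, so they can be deleted at almost no cost in position. We have not reproved the LDP for the unthresholded field, or the finer results on $Q_A$, which are also obtained in \cite{ZZ}.

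Symmetry is not essential. Suppose instead that $\E[X]=0$, $\E[X^2]=1$ and $\log\Pp(\pm X>x)\sim-\lambda_\pm x^\alpha$, with $\lambda_\pm\in(0,\infty)$. Set
\[
 \psi(x):=\lambda_+(x^+)^\alpha+\lambda_-(x^-)^\alpha,\qquad
 \Ia(h):=\sum_{v\in\T}\psi(h_v),\qquad
 \lambda_0:=\min\{\lambda_+,\lambda_-\}.
\]
The function $\psi$ is continuous, with $\psi(x)\geq\lambda_0|x|^\alpha$ and $\psi(tx)=t^\alpha\psi(x)$ for $t\geq0$. Three changes to the proof are needed.
\begin{enumerate}
\item In Proposition~\ref{prop:good}, take $R=(L/\lambda_0)^{1/\alpha}$.
\item In Lemma~\ref{lem:moment}, replace $\lambda|X|^\alpha$ by $\psi(X)$. We still have $C=\E[e^{\theta'\psi(X)}]<\infty$, and now $\varepsilon_n\leq Ce^{-(\theta'-\theta)\lambda_0n^{\alpha/4}}$.
\item In the lower bound, use the tail of $X$ on the side of $h_v$. The factor indexed by $v$ becomes $\exp\{-(\psi(h_v)+o(1))n^{\alpha/2}\}$.
\end{enumerate}
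Theorems~\ref{thm:LDP} and~\ref{thm:one-sided} therefore hold with this energy, which was proposed as a candidate in \cite[Section~5]{ZZ}.

\end{document}
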